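\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Spaces}{\mathscr{S}}
\newcommand{\Ainf}{\mathbb{A}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\laxcube}[1]{\square_\infty^{#1}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\CORR}{CORR}
\DeclareMathOperator{\sset}{sSet}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

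\title{Higher Segal spaces and lax $\Ainf$-algebras via a shelling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Gal and E.~Gal attached to a simplicial object $S$ a sequence of cubes of correspondences, its higher associators, and showed that they form a $(d-1)$-lax $\Ainf$-algebra exactly when $S$ is $d$-Segal. We give a short proof of this theorem and of its separate lower and upper versions. Invertibility of an associator is tested on two of its corners, and we observe that each corner is the cube of intersections for a cover of a hemisphere of a simplex. We then list the even (or odd) subsets of $\{0,\dots,N\}$ in a lexicographic order. This builds $\Delta^N$ from the lower (or upper) triangulation of a cyclic polytope by attaching simplices along such hemispheres, and the theorem follows by two-out-of-three. Beyond the parity description of the two triangulations, no fact about polytopes or higher Segal objects is used.
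\end{abstract}

\tableofcontents

\section{Introduction}

The $d$-Segal conditions of Dyckerhoff and Kapranov \cite{DK} ask that a simplicial object $S$ be recoverable from two distinguished triangulations of each $d$-dimensional cyclic polytope. For $d=2$ they account for the associativity of Hall algebras, whose product comes from the correspondence
\[
S_1\times S_1\longleftarrow S_2\longrightarrow S_1 .
\]
Gal and Gal \cite{GG} found the corresponding statement for all $d$. They extended this correspondence to a system $H(S)$ of associators, one $n$-cube of correspondences for each $n$, and proved the following for $S_0$ final.

\begin{IntroTheorem}
$S$ is $d$-Segal if and only if $H(S)$ is a $(d-1)$-lax $\Ainf$-algebra object in correspondences.
\end{IntroTheorem}

The $n$-th associator is the image under $S$ of a diagram $H_n$ of simplicial sets. It is invertible when two of its corners, the images of cubes $L_n$ and $U_n$, are pullbacks. The two corners can be treated separately, as is also stated in the introduction of \cite{GG}.

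\begin{IntroTheorem}
$S$ is lower (resp.\ upper) $d$-Segal if and only if $S(L_n)$ (resp.\ $S(U_n)$) is a pullback cube for all $n\geq d$.
\end{IntroTheorem}

These are Theorems \ref{thm:lax} and \ref{thm:cubes} below, and our purpose is to prove them directly. The argument has two steps.
\begin{enumerate}
\item Every entry of $H_n$ is an intersection of subcomplexes of $\Delta^{n+1}$. Hence a corner is a pullback exactly when $S$ does not distinguish $\Delta^{n+1}$ from a certain union. For $L_n$ and $U_n$ this union consists of every other facet, and we call it a \emph{hemisphere} (Proposition \ref{prop:corner}).
\item The subsets of $\{0,\dots,N\}$ which satisfy the lower (or upper) parity condition can be put in a single list, in which each simplex with more than $d+1$ vertices meets its predecessors in its hemisphere. The list starts with the $d$-dimensional triangulation and ends with $\Delta^N$ (Lemma \ref{lem:shelling}).
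\end{enumerate}
Neither step distinguishes between lower and upper, or between even and odd $d$. The remaining sections recall the definitions and check the compatibility of the associators.

We now compare this with earlier work. In \cite{GG} the corners are analysed one direction at a time, using a pasting lemma for pullback cubes. The passage to all the Segal conditions uses two results of Poguntke \cite[Propositions 2.5 and 2.10]{Pog}: independence of the triangulation, and the implication from $d$-Segal to $(d+1)$-Segal. Both rest on Rambau's work on triangulations of cyclic polytopes \cite{Ram}. Dyckerhoff \cite{Dyc} later characterized higher Segal objects as lax monads in correspondences, using orientals and again Rambau's results. Walde \cite{Wal} described the lower odd Segal conditions by pullback cubes of face maps. Together with the path space criteria, his theorem gives such descriptions of the other three families of conditions, and in each degree it is enough to test one cube; see \cite{HL} and the wiggling lemma of \cite{Hac}. None of these results is needed here.

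Two ideas in our proof are borrowed. Stacking simplices on a triangulation and applying two-out-of-three is Poguntke's method for \cite[Proposition 2.10]{Pog}. Shelling families of facets of a cyclic polytope in a lexicographic order is classical \cite{BL,Kal}, and a lexicographic order also gives Dyckerhoff's proof of Rambau's acyclicity lemma \cite[\S2]{Dyc}. The simplification comes from using one explicit stacking that runs through all dimensions, whose attaching maps can be read off from the parity condition.

\subsection{Notations and technical remarks}

Throughout, $\Spaces$ is a complete $(\infty,1)$-category and $S\colon\Delta^{op}\to\Spaces$ is a simplicial object. We write $[N]=\{0,\dots,N\}$, and $\Delta^J\subseteq\Delta^N$ for the simplex spanned by $J\subseteq[N]$. Congruences are modulo $2$.

The right Kan extension of $S$ to $\sset^{op}$ is also denoted by $S$. We say that $S$ is \emph{adapted} to a subcomplex $K\subseteq\Delta^N$ if $S_N\to S(K)$ is an equivalence.

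As in \cite[\S2.2]{GG}, a lax cube in correspondences means a cube of correspondences. Appendix \ref{app} translates such cubes into the $(\infty,d)$-categories $\Corr_d(\Spaces)$ of \cite{Hau}. It involves no $d$-Segal conditions and is needed only for the last sentence of Theorem \ref{thm:lax}.

\section{Correspondences and lax \texorpdfstring{$\Ainf$}{A infinity}-algebras}

This section recalls definitions from \cite[\S\S2--3]{GG}.

\subsection{Cubes of correspondences}

The faces of the $n$-cube are the words $\epsilon\in\{-,0,+\}^n$. They form a poset $Q^n$, with an arrow $\epsilon\to\delta$ when $\delta$ arises from $\epsilon$ by turning some zeros into signs. An \emph{$n$-cube of correspondences} is a functor $C\colon Q^n\to\Spaces$. It is \emph{degenerate} if it factors through a coordinate projection $Q^n\to Q^m$ with $m<n$.

Let $v\in\{-,+\}^n$ be a vertex. For $T\subseteq\{1,\dots,n\}$, let $v_T$ be the word which agrees with $v$ on $T$ and is zero elsewhere. The \emph{corner} of $C$ at $v$ is the ordinary cube $T\mapsto C(v_T)$. It is a \emph{pullback} if it exhibits $C(0\dots0)$ as $\lim_{T\neq\emptyset}C(v_T)$.

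\begin{Definition}
Let $l=(\dots,-,+,-)$ and $u=(\dots,+,-,+)$ be the two alternating vertices, distinguished by their last sign. For $n\geq1$, an $n$-cube of correspondences is \emph{invertible} if its corners at $l$ and $u$ are pullbacks.
\end{Definition}

A cube which is constant in one direction is a pullback, and limits commute with products. So degenerate cubes of correspondences are invertible, and so are objectwise products of invertible ones.

\subsection{The associator cubes}

The \emph{associator cube} $A_n$ is the $n$-cube of ordered sets whose value at a vertex $v$ is the quotient of $\{1,\dots,n+1\}$ that identifies $i$ with $i+1$ whenever $v_i=+$. Its arrows are the quotient maps.

Given a face $\epsilon$, erase its plus signs. The minus signs divide what is left into strings of zeros, of lengths $m_1,\dots,m_r\geq0$. The face $\epsilon$ of $A_n$ is the ordered disjoint union of $A_{m_1},\dots,A_{m_r}$, where the $j$-th term depends only on the coordinates in the $j$-th string.

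\begin{Definition}
A system of $n$-cubes of correspondences $\cA_n$, $n\geq0$, is \emph{compatible} if it comes with identifications
\begin{equation}\label{eq:faces}
\cA_n|_\epsilon\simeq\cA_{m_1}\times\dots\times\cA_{m_r}
\end{equation}
which respect restriction to subfaces. Here too the $j$-th factor depends only on the $j$-th string. A compatible system is a \emph{$k$-lax $\Ainf$-algebra object} if $\cA_n$ is invertible for all $n>k$.
\end{Definition}

\section{The Hall algebra data}

\subsection{Description in \texorpdfstring{$\sset$}{sSet}}

For $1\leq i\leq n$ define subcomplexes of $\Delta^{n+1}$ by
\[
F_i^+=\Delta^{[n+1]\setminus\{i\}},\qquad
F_i^-=\Delta^{\{0,\dots,i\}}\cup\Delta^{\{i,\dots,n+1\}},\qquad
F_i^0=\Delta^{n+1}.
\]
Thus a simplex lies in $F_i^+$ if it omits $i$, and in $F_i^-$ if it does not have vertices on both sides of $i$. Put $H_0=\Delta^1$ and, for $n\geq1$,
\begin{equation}\label{eq:H}
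H_n(\epsilon)=\bigcap_{i=1}^nF_i^{\epsilon_i}.
\end{equation}
With the inclusions as structure maps, this is a functor $H_n\colon Q^n\to\sset^{op}$. We denote its corners at $l$ and $u$ by $L_n$ and $U_n$.

Let us check that this is the cube constructed in \cite[\S4.1]{GG}. There one takes the map $X\to Y$ from the first to the last vertex of the face $\epsilon$ of $A_n$, and forms the simplex whose vertices are the cuts of $X$. The value at $\epsilon$ is the union of the subsimplices spanned by the cuts of the individual fibres. The structure maps are given by inclusion and pullback of cuts.

Number the cuts of $\{1,\dots,n+1\}$ from left to right by $0,\dots,n+1$. The cuts of $X$ are what remains after deleting those $i$ with $\epsilon_i=+$, and the fibres are separated by those $i$ with $\epsilon_i=-$. So a set of cuts spans a simplex of the union exactly when it omits each $i$ of the first kind and lies weakly on one side of each $i$ of the second kind. This is \eqref{eq:H}, and in this numbering the structure maps are inclusions.

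\begin{Example}
Writing $012$ for $\Delta^{\{0,1,2\}}$ and so on, $H_2$ is
\[
\begin{tikzcd}[row sep=small]
01\cup12\cup23\ar[r]\ar[d] & 012\cup23\ar[d] & 02\cup23\ar[l]\ar[d]\\
01\cup123\ar[r] & 0123 & 023\ar[l]\\
01\cup13\ar[r]\ar[u] & 013\ar[u] & 03\ar[l]\ar[u]
\end{tikzcd}
\]
The upper right square is $L_2$. It comes from a cover of $012\cup023$ by two subcomplexes. The lower left square $U_2$ comes in the same way from a cover of $013\cup123$.
\end{Example}

\subsection{Extension to \texorpdfstring{$\Spaces$}{S}}

The \emph{Hall algebra data} $H(S)$ is the system of cubes $S(H_n)$, $n\geq0$. We compute with it using the following standard gluing property. The case $\cD=\Delta$ suffices outside the appendix.

\begin{Lemma}\label{lem:glue}
Let $\cD$ be a small category, and extend a functor $X\colon\cD^{op}\to\Spaces$ to presheaves on $\cD$ by right Kan extension. For subpresheaves $K_1,\dots,K_n$ of a presheaf of sets, the map
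\[
X\Big(\bigcup_iK_i\Big)\longrightarrow\lim_{\emptyset\neq T\subseteq\{1,\dots,n\}}X\Big(\bigcap_{i\in T}K_i\Big)
\]
is an equivalence. In particular $X(K\cup K')\simeq X(K)\times_{X(K\cap K')}X(K')$.
\end{Lemma}

\begin{proof}
The extension takes colimits of presheaves of spaces to limits \cite[\S5.1.5]{HTT}. So it suffices to see that $\colim_T\bigcap_{i\in T}K_i\to\bigcup_iK_i$ is an equivalence of presheaves of spaces. Its fibre over an element $\sigma$ is the nerve of the poset of nonempty subsets of $\{i:\sigma\in K_i\}$. This poset has a largest element, so the fibre is contractible.
\end{proof}

\begin{Proposition}\label{prop:compatible}
If $S_0$ is final, then $H(S)$ is a compatible system.
\end{Proposition}

\begin{proof}
Fix a face $\epsilon$ with strings of lengths $m_1,\dots,m_r$. By \eqref{eq:H}, $H_n(\epsilon)$ is a chain of simplices $\Delta^{B_j}\cong\Delta^{m_j+1}$, each joined to the next at a vertex. For a subface $\delta$ of $\epsilon$, the same formula identifies $H_n(\delta)\cap\Delta^{B_j}$ with the value of $H_{m_j}$ on the $j$-th string of $\delta$. These pieces cover $H_n(\delta)$ and are joined at the same vertices. Since $S_0$ is final, Lemma \ref{lem:glue} shows that restriction to the pieces gives the product decomposition \eqref{eq:faces}. All the maps involved are induced by inclusions of subcomplexes of $\Delta^{n+1}$, which commute strictly. Hence the decompositions are natural in $\delta$ and respect restriction to subfaces.
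\end{proof}

\section{Lax associativity and higher Segal conditions}

\subsection{Higher Segal conditions}

For $J\subseteq[N]$ and $-1\leq x\leq N$ put
\[
c_J(x)=\#\{j\in J:j>x\}.
\]
A \emph{gap} of $J$ is an element of $[N]\setminus J$. The set $J$ is \emph{even} (resp.\ \emph{odd}) if $c_J(x)$ is even (resp.\ odd) at every gap $x$. Let $\cL[N,d]$ (resp.\ $\cU[N,d]$) be the union of the simplices $\Delta^J$ with $J$ even (resp.\ odd) and $|J|=d+1$. By Gale's criterion \cite[Theorem 0.7]{Zie} these are the lower and upper triangulations of the $d$-dimensional cyclic polytope on $[N]$.

\begin{Definition}
$S$ is \emph{lower} (resp.\ \emph{upper}) \emph{$d$-Segal} if it is adapted to $\cL[N,d]$ (resp.\ $\cU[N,d]$) for all $N>d$. It is \emph{$d$-Segal} if it is both.
\end{Definition}

The condition for $N=d$, which is sometimes included, is vacuous.

\subsection{Main theorem}

\begin{Theorem}\label{thm:cubes}
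Let $d\geq1$. Then $S$ is lower (resp.\ upper) $d$-Segal if and only if $S(L_n)$ (resp.\ $S(U_n)$) is a pullback cube for all $n\geq d$. Consequently $S$ is $d$-Segal if and only if $S(H_n)$ is invertible for all $n\geq d$.
\end{Theorem}

No hypothesis on $S_0$ is needed for this. We first deduce the statement about algebras.

\begin{Theorem}\label{thm:lax}
Let $d\geq1$ and let $S_0$ be final. Then $S$ is $d$-Segal if and only if $H(S)$ is a $(d-1)$-lax $\Ainf$-algebra object. In that case $H(S)$ is a system of lax cubes in $\Corr_{d-1}(\Spaces)$, and hence in $\Corr_d(\Spaces)$.
\end{Theorem}

\begin{proof}
The equivalence is Proposition \ref{prop:compatible} combined with Theorem \ref{thm:cubes}. Suppose that $S$ is $d$-Segal, and consider a face of $S(H_n)$ of dimension $m\geq d$. Each factor in \eqref{eq:faces} is either $S(H_m)$ or a degenerate $m$-cube, so the face is invertible. The last assertion now follows from Proposition \ref{prop:globular}.
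\end{proof}

\subsection{Proof of Theorem \ref{thm:cubes}}

Put $p=0$ in the lower case and $p=1$ in the upper case. Call $J\subseteq[N]$ a \emph{Gale set} if $c_J(x)\equiv p$ at every gap $x$, and write $\cT[N,d]$ for $\cL[N,d]$ or $\cU[N,d]$ accordingly. The \emph{hemisphere} of $\Delta^J$ is
\[
\Lambda^J=\bigcup_{x\in J,\ c_J(x)\equiv p}\Delta^{J\setminus\{x\}}.
\]
We abbreviate $\Lambda^{[m]}$ to $\Lambda^m$. If $|J|=m+1$, the order isomorphism $J\cong[m]$ identifies $\Lambda^J\subseteq\Delta^J$ with $\Lambda^m\subseteq\Delta^m$.

The theorem is the conjunction of the next two propositions.

\begin{Proposition}\label{prop:corner}
Let $n\geq1$. The cube $S(L_n)$ if $p=0$, or $S(U_n)$ if $p=1$, is a pullback if and only if $S$ is adapted to $\Lambda^{n+1}$.
\end{Proposition}

\begin{Proposition}\label{prop:hemispheres}
$S$ is adapted to $\cT[N,d]$ for all $N>d$ if and only if it is adapted to $\Lambda^N$ for all $N>d$.
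\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Write $\partial_x=\Delta^{[n+1]\setminus\{x\}}$ and $E=\{x\in[n+1]:n+1-x\equiv p\}$, so that $\Lambda^{n+1}=\bigcup_{x\in E}\partial_x$. The alternating vertex $v$ in question has $v_i=+$ exactly when $i\in E$. By \eqref{eq:H} we have $H_n(v_T)=\bigcap_{i\in T}F_i^{v_i}$. So, by Lemma \ref{lem:glue}, the corner is a pullback if and only if $S$ is adapted to $\bigcup_iF_i^{v_i}$.

This union is $\Lambda^{n+1}$. Indeed, let $1\leq i\leq n$. If $i\in E$, then $F_i^{v_i}=\partial_i$. If $i\notin E$, then $i\pm1\in E$ and $F_i^{v_i}=F_i^-\subseteq\partial_{i-1}\cup\partial_{i+1}$. It remains to cover the two outer facets when they belong to $\Lambda^{n+1}$. If $0\in E$, then $v_1=-$ and $\partial_0\subseteq F_1^-$. If $n+1\in E$, then $v_n=-$ and $\partial_{n+1}\subseteq F_n^-$.
\end{proof}

For the second proposition fix $N>d$. List all Gale sets $J\subseteq[N]$ with $|J|\geq d+1$ in increasing lexicographic order of the sequences
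\[
\big(c_J(-1),c_J(0),\dots,c_J(N)\big).
\]
The sequence determines $J$. Its first term is $|J|$, so smaller sets come first.

\begin{Lemma}\label{lem:shelling}
If $J$ is in the list and $|J|\geq d+2$, then
\[
\Delta^J\cap\bigcup_{J'\text{ before }J}\Delta^{J'}=\Lambda^J .
\]
\end{Lemma}

\begin{proof}
($\subseteq$) Let $J'$ come before $J$. Then $c_{J'}<c_J$ somewhere, while both functions vanish at $N$. Take the largest $x\in[N]$ with $c_{J'}(x-1)<c_J(x-1)$. Then
\[
c_J(x)\leq c_{J'}(x)\leq c_{J'}(x-1)<c_J(x-1)\leq c_J(x)+1,
\]
so all three weak inequalities are equalities. They say that $c_J(x)=c_{J'}(x)$, that $x\notin J'$, and that $x\in J$. As $x$ is a gap of the Gale set $J'$, we get $c_J(x)\equiv p$. Therefore $\Delta^J\cap\Delta^{J'}\subseteq\Delta^{J\setminus\{x\}}\subseteq\Lambda^J$.

($\supseteq$) Let $x\in J$ with $c_J(x)\equiv p$. Form $J'$ from $J$ by removing $x$ and inserting the largest gap $y$ of $J$ below $x$. If there is no such gap, insert nothing and put $y=-1$. Then $c_{J'}(z)=c_J(z)-1$ for $y\leq z<x$, and $c_{J'}(z)=c_J(z)$ for all other $z$. A gap $z$ of $J'$ lies outside the range $y\leq z<x$, and is either $x$ or a gap of $J$. Hence $c_{J'}(z)=c_J(z)\equiv p$. So $J'$ is a Gale set with at least $d+1$ elements. It comes before $J$ and contains $J\setminus\{x\}$.
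\end{proof}

\begin{Example}
For $p=0$, $d=1$ and $N=4$ the list is
\[
01,\ 12,\ 23,\ 34;\qquad 012,\ 023,\ 034;\qquad 0123,\ 0134,\ 1234;\qquad 01234 .
\]
For instance, $0134$ meets its predecessors in $013\cup034$.
\end{Example}

\begin{proof}[Proof of Proposition \ref{prop:hemispheres}]
The list begins with the sets of size $d+1$, whose simplices make up $\cT[N,d]$. It ends with $[N]$, whose predecessors make up $\Lambda^N$ by Lemma \ref{lem:shelling}. Each set $J$ in between spans a simplex of dimension $m$ with $d<m<N$. Let $K$ be the union of the simplices before it. By Lemmas \ref{lem:shelling} and \ref{lem:glue}, the map $S(K\cup\Delta^J)\to S(K)$ is a base change of $S_m\to S(\Lambda^m)$.

Suppose that $S$ is adapted to $\Lambda^m$ for all $d<m<N$. Then these base changes are equivalences, and so is their composite, which is the second map in
\[
S_N\longrightarrow S(\Lambda^N)\longrightarrow S(\cT[N,d]).
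\]
Under this supposition, $S$ is therefore adapted to $\cT[N,d]$ if and only if it is adapted to $\Lambda^N$. Both implications follow by induction on $N$, the supposition being empty for $N=d+1$.
\end{proof}

This completes the proof of Theorem \ref{thm:cubes}.

\appendix

\section{Cubes of correspondences as lax cubes}\label{app}

Here we pass from cubes of correspondences to functors out of the lax cube $\laxcube{n}$, the strict $n$-category generated by the faces of the oriented $n$-cube. This takes the place of the comparison in \cite[\S3.4]{GG}. A general description of functors into higher categories of correspondences is given in \cite{GHS}, but the following standard descriptions of the source and the target are enough for us.

\begin{Fact}[\cite{Str,Ste}; see also \cite{HK}]\label{fact:cube}
The cells of $\laxcube{n}$ can be identified with certain subcomplexes of the $n$-cube, an identity having the same subcomplex as its source. A cell contains its source and target. If $x$ and $y$ are composable along $z$, their composite is $x\cup y$, and $x\cap y=z$. Every cell is a closed face or a composite of two strictly smaller cells. The source and target of the top cell are the unions of the facets through $(-,+,-,\dots)$ and through $(+,-,+,\dots)$. Face inclusions and coordinate projections act on cells by taking images.
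\end{Fact}

Let $\CORR_N(\Spaces)$ be the $N$-uple Segal space whose points in degree $(k_1,\dots,k_N)$ are the following diagrams in $\Spaces$. They depend contravariantly on nonempty intervals $I_r\subseteq[k_r]$, $1\leq r\leq N$, and in each variable they take a splitting $[a,c]=[a,b]\cup[b,c]$ to a pullback square. The $(\infty,N)$-category $\Corr_N(\Spaces)$ is its image under the right adjoint to the inclusion of $N$-fold into $N$-uple Segal spaces. In particular $\Corr_0(\Spaces)$ is the space of objects of $\Spaces$.

\begin{Fact}[{\cite[\S\S5, 8, 12]{Hau}}]\label{fact:corr}
$\Corr_N(\Spaces)$ is monoidal under objectwise products. Its mapping categories are $\Corr_{N-1}(\Spaces_{/X\times Y})$, and a correspondence is invertible exactly when both its legs are equivalences. By induction, the same criterion holds for cells of every positive dimension, and for $k\leq N$ the largest $(\infty,k)$-subcategory of $\Corr_N(\Spaces)$ is $\Corr_k(\Spaces)$.
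\end{Fact}

\begin{Proposition}\label{prop:globular}
An $n$-cube of correspondences $C$ determines a functor $\widehat C\colon\laxcube{n}\to\Corr_N(\Spaces)$ for $N\geq n$, compatibly with faces, degeneracies, products and increasing $N$. The image of the top cell is invertible if and only if $C$ is invertible. If all faces of $C$ of dimension greater than $k$ are invertible, then $\widehat C$ factors through $\Corr_k(\Spaces)$.
\end{Proposition}

\begin{proof}
For a subcomplex $Z$ of the cube put $C(Z)=\lim_{\epsilon\in Z}C(\epsilon)$. This is the right Kan extension of Lemma \ref{lem:glue} for $\cD=(Q^n)^{op}$, so it takes unions to pullbacks. On a closed face $\epsilon$ its value is $C(\epsilon)$.

An element of degree $(k_1,\dots,k_N)$ in the $N$-fold nerve of $\laxcube{n}$ is a grid of composable cells. It assigns a composite cell $x_I$ to each tuple $I$ of intervals. By Fact \ref{fact:cube}, $x_I$ is monotone in $I$. Moreover, splitting one interval at a point $b$ writes $x_I$ as a union of two cells, whose intersection is the cell at $b$. Hence $I\mapsto C(x_I)$ is a point of $\CORR_N(\Spaces)$, naturally in $(k_1,\dots,k_N)$. By adjunction this map factors through $\Corr_N(\Spaces)$, which defines $\widehat C$.

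Compatibility with faces and with increasing $N$ is built into the formula. Compatibility with products holds because limits commute with products. For a coordinate projection $\pi$, the natural map $C(\pi x)\to(C\circ\pi)(x)$ is an equivalence when $x$ is a closed face. Both sides take composites to pullbacks, so by induction on size it is an equivalence for every cell $x$. This gives compatibility with degeneracies.

The two legs of the top cell are the maps $C(0\dots0)\to C(Z_v)$ for $v=l,u$, where $Z_v$ is the union of the facets through $v$. The intersections of these facets are the closed faces $v_T$. Lemma \ref{lem:glue} therefore gives $C(Z_v)\simeq\lim_{T\neq\emptyset}C(v_T)$. By Fact \ref{fact:corr}, the top cell is invertible exactly when both corners are pullbacks.

Finally, an $m$-cell of $\laxcube{n}$ is a composite of $m$-dimensional faces and identities. If all faces of dimension greater than $k$ are invertible, then $\widehat C$ sends every $m$-cell with $m>k$ to an invertible cell. So it lands in the largest $(\infty,k)$-subcategory, which is $\Corr_k(\Spaces)$.
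\end{proof}

\end{document}
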